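\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^+}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{Efron's monotonicity property in free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which additive noises Efron's monotonicity property holds in free probability. Without any moment assumptions, we prove that $\varphi(f(\bX)\mid\bX+\bY)$ is nondecreasing in $\bX+\bY$, for all $\bX$ free from $\bY$ and all bounded nondecreasing $f$, if and only if $\bY$ is semicircular. It is enough to test symmetric Bernoulli signals, or a single Cauchy signal. Free log-concavity turns out to be equivalent to monotonicity for semicircular signals. We also prove the property for multiplicative Marchenko--Pastur noise. In particular, the Ledoit--P\'ech\'e shrinkage preserves the order of eigenvalues.
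\end{abstract}

\maketitle

\section{Introduction}

In \cite{Efron} Efron proved that if $X$ and $Y$ are independent and have log-concave densities, then
\begin{equation}\label{classical}
t\longmapsto \mathrm{E}\left(f(X)\mid X+Y=t\right)
\end{equation}
is nondecreasing for every bounded nondecreasing $f$. We think of $X$ as a signal and of $Y$ as a noise. For \eqref{classical} only the noise has to be log-concave. Moreover, a noise with a density makes \eqref{classical} monotone for all signals exactly when it is log-concave, because both conditions say that its translates have a monotone likelihood ratio \cite{Karlin}. Further consequences, among them the stability of log-concavity under convolution, are surveyed in \cite{SW}.

In free probability the same regression appears in the denoising of large matrices. For free $\bX$ and $\bY$ write $\varphi(\bX\mid\bX+\bY)=h(\bX+\bY)$. The best rotationally invariant estimator of the signal keeps the observed eigenvectors and applies $h$ to the observed eigenvalues. Formulas for $h$ were found by Ledoit and P\'ech\'e \cite{LP} for sample covariance matrices, and by Bun, Allez, Bouchaud and Potters \cite{BABP} for general noise. The theory for free random variables was developed by Fevrier, Nica and Szpojankowski \cite{FNS} and extended in \cite{CLS}. A free version of Efron's theorem would say when the optimal estimator keeps the eigenvalues in their order. To our knowledge, the noises for which this happens have not been determined.

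In this paper we solve this problem for additive noise, and the answer differs from the classical one. The natural candidates are the free log-concave laws, that is, equilibrium measures of convex potentials and their limits. We prove the following.
\begin{enumerate}
\item The regression is monotone for all signals if and only if the noise is semicircular or constant. Every other noise fails for each symmetric Bernoulli signal of large enough amplitude (Theorem \ref{th1}).
\item The regression of a semicircular signal is monotone for all variances if and only if the noise is free log-concave (Theorem \ref{th2}). For two free log-concave variables it need not be monotone (Proposition \ref{counter}).
\item In the multiplicative model, Marchenko--Pastur noise of any ratio gives monotone regression for all bounded positive invertible signals (Theorem \ref{th3}).
\end{enumerate}
In the multiplicative model there are further examples (Corollary \ref{closure}), and we do not classify them.

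Earlier characterizations of the semicircle law by regression or freeness, such as \cite{BB,CGL}, assume identities, for example a constant conditional variance. Here only an inequality is assumed. We obtain an identity from it by sending one atom of the signal to $+\infty$ and to $-\infty$, which gives two opposite inequalities between the same pair of measures.

Our main tool is subordination \cite{Biane98}. Regression assumptions were translated into equations for subordination functions in \cite{EFS} and \cite{Swieca}, and we follow this approach. The formulas for the conditional densities in Lemmas \ref{kernel} and \ref{mpkernel} are known \cite{Biane98,LP,BABP,FNS}. We derive them in the form we need, and our contribution is their comparison at different points.

Section \ref{background} collects the facts from free probability that we use, and Section \ref{property} defines monotone regression and free log-concavity. In Section \ref{analytic} we express monotonicity through subordination functions. The main theorems are stated and proved in Section \ref{main}.

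\section{Background and notation}\label{background}

\subsection{Random variables and conditional expectation}
We work in a von Neumann algebra with a faithful normal tracial state $\varphi$. A random variable is a self-adjoint, possibly unbounded, affiliated operator. Random variables are free if the von Neumann algebras they generate are free (see \cite{BV}). The distribution of $\bX$ is denoted by $\mu_\bX$. The trace-preserving conditional expectation onto the algebra generated by $\bZ$ is denoted by $\varphi(\cdot\mid\bZ)$.

For a bounded Borel function $f:\R\to\R$ there is a bounded function $h_f$, unique $\mu_\bZ$-a.e., such that
\[
\varphi(f(\bX)\mid\bZ)=h_f(\bZ).
\]
It is the density with respect to $\mu_\bZ$ of the signed measure
\[
\rho_f(B)=\varphi\left(f(\bX)\mathbf 1_B(\bZ)\right).
\]

\subsection{Analytic tools}
For a finite signed measure $\rho$ and $z\in\Cp$ let $G_\rho(z)=\int(z-t)^{-1}\rho(dt)$. For a random variable $\bX$ we write
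\[
G_\bX=G_{\mu_\bX},\qquad F_\bX=1/G_\bX,\qquad H_\bX(z)=F_\bX(z)-z .
\]
We use the following standard facts (see \cite{BV,Donoghue}).
\begin{enumerate}
\item An analytic function $N$ on $\Cp$ with $\Im N\ge0$ has a unique representation
\[
N(z)=b_0+b_1z+\int\left(\frac1{t-z}-\frac t{1+t^2}\right)\sigma(dt).
\]
We call $\sigma$ the Nevanlinna measure of $N$. Pointwise convergence of such functions implies vague convergence of their Nevanlinna measures.
\item For $N=F_\bX$ we have $b_1=1$. Also $\Im H_\bX>0$ on $\Cp$ unless $\bX$ is constant.
\item For almost every $t$, the density of the absolutely continuous part of $\rho$ equals $-\pi^{-1}\Im G_\rho(t+i0)$. If $G_\rho$ is bounded, then $\rho$ is absolutely continuous.
\item The Voiculescu transform $\Phi_\bX(w)=F_\bX^{-1}(w)-w$ determines $\mu_\bX$, and it is additive for free variables. Free convolution is weakly continuous.
\item $\bX$ is semicircular with mean $a$ and variance $s$ if and only if $\Phi_\bX(w)=a+s/w$, or equivalently
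\begin{equation}\label{sc}
F_\bX(z)=z-a-sG_\bX(z).
\end{equation}
\end{enumerate}
Throughout the paper constants count as semicircular, with $s=0$.

\subsection{Subordination}
\begin{proposition}[\cite{Biane98,BelBer}]\label{sub}
Let $\bX,\bY$ be free and $\bZ=\bX+\bY$. There are analytic maps $\omega_1,\omega_2:\Cp\to\Cp$ with $\omega_j(iy)/iy\to1$ as $y\to\infty$ such that
\[
\varphi\left((z-\bZ)^{-1}\mid\bX\right)=(\omega_1(z)-\bX)^{-1},\qquad
\varphi\left((z-\bZ)^{-1}\mid\bY\right)=(\omega_2(z)-\bY)^{-1}
\]
and $\omega_1(z)+\omega_2(z)=z+F_\bZ(z)$. They depend only on $\mu_\bX$ and $\mu_\bY$.
\end{proposition}

In particular $G_\bZ=G_\bX\circ\omega_1=G_\bY\circ\omega_2$, and
\begin{equation}\label{omegas}
\omega_1(z)=z+H_\bY(\omega_2(z)),\qquad \omega_2(z)=z+H_\bX(\omega_1(z)).
\end{equation}
Moreover
\begin{equation}\label{rhof}
G_{\rho_f}(z)=\int\frac{f(x)}{\omega_1(z)-x}\,\mu_\bX(dx),
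\end{equation}
so $h_f$ depends only on $f$, $\mu_\bX$ and $\mu_\bY$.

\begin{remark}\label{fixed}
By \eqref{omegas}, $\omega_2(z)$ is a fixed point of $w\mapsto z+H_\bX(z+H_\bY(w))$. This self-map of $\Cp$ has imaginary part at least $\Im z$, so it is not the identity. By the Schwarz lemma it has no other fixed point in $\Cp$.
\end{remark}

For a bounded positive $\bX$ put $m_\bX(z)=\varphi(\bX(z-\bX)^{-1})$.

\begin{proposition}[\cite{Biane98}]\label{msub}
Let $\bX,\bY$ be free, bounded, positive and nonzero, and let $\bZ=\bX^{1/2}\bY\bX^{1/2}$. There is an analytic function $u$ on $\mathbb C\setminus[0,\infty)$, mapping $\Cp$ into $\Cp$ and $(-\infty,0)$ into $(-\infty,0)$, such that
\[
\varphi\left(\bZ(z-\bZ)^{-1}\mid\bX\right)=\bX(u(z)-\bX)^{-1}.
\]
\end{proposition}

Thus $m_\bZ=m_\bX\circ u$, and
\begin{equation}\label{mrhof}
\int\frac t{z-t}\,\rho_f(dt)=\int\frac{xf(x)}{u(z)-x}\,\mu_\bX(dx).
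\end{equation}
Multiplicativity of the $S$-transform gives $u(z)=zS_\bY(m_\bZ(z))$ for large negative $z$. The Marchenko--Pastur law with mean $1$ and ratio $c>0$ has $S$-transform $1/(1+cm)$. For this noise we therefore have, by analytic continuation,
\begin{equation}\label{mp}
z=u(z)\left(1+c\,m_\bZ(z)\right).
\end{equation}

\section{Free Efron property}\label{property}

\subsection{Monotone regression}
We say that $h(\bZ)$ is \emph{nondecreasing in $\bZ$} if $h$ is nondecreasing on a set of full $\mu_\bZ$-measure.

\begin{definition}
We say that $\bX$ \emph{increases with} $\bZ$ if $\varphi(f(\bX)\mid\bZ)$ is nondecreasing in $\bZ$ for every bounded nondecreasing function $f$.
\end{definition}

We write $\alpha\prec\beta$ if $\alpha,\beta$ are nonnegative continuous functions with compact supports, and the support of $\alpha$ lies strictly to the left of the support of $\beta$. We abbreviate $\int\alpha\,d\rho$ to $\rho(\alpha)$.

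\begin{lemma}\label{criterion}
Let $\mu$ be a probability measure and let $\rho=h\mu$ with $h$ bounded. Then $h$ is nondecreasing on a set of full $\mu$-measure if and only if
\begin{equation}\label{crit}
\rho(\alpha)\mu(\beta)\le\rho(\beta)\mu(\alpha)\qquad\text{whenever }\alpha\prec\beta .
\end{equation}
\end{lemma}
\begin{proof}
The difference between the right and left sides of \eqref{crit} equals
\[
\iint\left(h(t')-h(t)\right)\alpha(t)\beta(t')\,\mu(dt)\mu(dt'),
\]
which proves necessity. Conversely, \eqref{crit} extends by approximation to indicators of disjoint compact intervals. It remains to recall that $\rho([t-r,t+r])/\mu([t-r,t+r])\to h(t)$ as $r\downarrow0$ for $\mu$-almost every $t$.
\end{proof}

We will compare conditional densities by counting sign changes.

\begin{lemma}\label{crossing}
Let $p,p'$ be probability densities with respect to $\mu$. Suppose that for some $x_0$ we have $\mu$-a.e.\ $p'\le p$ on $(-\infty,x_0)$ and $p'\ge p$ on $(x_0,\infty)$. Then $\int fp\,d\mu\le\int fp'\,d\mu$ for every bounded nondecreasing $f$.
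\end{lemma}
\begin{proof}
The difference is $\int(f-f(x_0))(p'-p)\,d\mu$, and the integrand is nonnegative.
\end{proof}

\subsection{Free log-concave distributions}
A bounded real function $\xi$ is a \emph{score} of a probability measure $\nu$ if
\begin{equation}\label{score}
\int\frac{\xi(y)}{w-y}\,\nu(dy)=G_\nu(w)^2,\qquad w\in\Cp .
\end{equation}
This is Voiculescu's conjugate variable \cite{Voi98}. The equilibrium measure of a confining $C^1$ potential $V$ has score $V'$ on its support, just as the classical score of the density $e^{-V}$ is $V'$.

\begin{definition}
A probability measure is \emph{free log-concave} if it is a weak limit of probability measures that have a bounded nondecreasing score.
\end{definition}

We need two examples. The free Poisson law with rate $2$ and jump size $\varepsilon>0$ satisfies
\begin{equation}\label{poisson}
wG(w)-1=\frac{2\varepsilon G(w)}{1-\varepsilon G(w)} .
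\end{equation}
It has compact support in $(0,\infty)$ and score $1/\varepsilon-1/x$, so it is free log-concave. The arcsine law on $[-2,2]$ is free log-concave too. It is the weak limit of the Ullman laws, which are the equilibrium measures of suitable multiples of $x^{2k}$ (see \cite{ST}).

\section{Analytic interpretation of monotone regression}\label{analytic}

\subsection{Additive noise}
In this subsection $\bX,\bY$ are free and $\bZ=\bX+\bY$.

\begin{lemma}\label{kernel}
Suppose that $\mu_\bZ$ is absolutely continuous, and that $\omega_1(t)=\omega_1(t+i0)$ exists and lies in $\Cp$ for $\mu_\bZ$-a.e.\ $t$. Then $h_f(t)=\int fp_t\,d\mu_\bX$ for $\mu_\bZ$-a.e.\ $t$, where
\[
p_t(x)=\frac{\theta(t)}{|\omega_1(t)-x|^2},\qquad
\frac1{\theta(t)}=\int\frac{\mu_\bX(dx)}{|\omega_1(t)-x|^2}=\frac{-\Im G_\bZ(t+i0)}{\Im\omega_1(t)} .
\]
\end{lemma}
\begin{proof}
By \eqref{rhof}, the density of $\rho_f$ at $t$ is
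\[
\frac{\Im\omega_1(t)}{\pi}\int \frac{f(x)}{|\omega_1(t)-x|^{2}}\,\mu_\bX(dx).
\]
Divide this by the same expression for $f=1$, which is the density of $\mu_\bZ$.
\end{proof}

\begin{lemma}\label{sclemma}
If $\bY$ is semicircular, then $\bX$ increases with $\bZ$.
\end{lemma}
\begin{proof}
We may assume that $\bY$ has mean $0$ and variance $s>0$. Write $\omega=\omega_1$. From \eqref{sc} and \eqref{omegas} we get
\begin{equation}\label{bianeeq}
z=\omega(z)+sG_\bZ(z)=\omega(z)+s\int\frac{\mu_\bX(dx)}{\omega(z)-x}.
\end{equation}
Taking imaginary parts gives $s\int|\omega(z)-x|^{-2}\mu_\bX(dx)<1$. Hence $|G_\bZ|\le s^{-1/2}$, and $\mu_\bZ$ is absolutely continuous.

Let $D$ be the set of $t$ at which $G_\bZ(t+i0)$ exists and has negative imaginary part. Then $\mu_\bZ(D)=1$. For $t\in D$ we have $\omega(t)\in\Cp$, and \eqref{bianeeq} holds with $z=t$. Its imaginary part shows that $\theta(t)=s$ in Lemma \ref{kernel}.

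Take $t<t'$ in $D$ and put $w=\omega(t)$, $w'=\omega(t')$. Subtracting the two instances of \eqref{bianeeq} gives
\[
t'-t=(w'-w)(1-k),\qquad k=s\int\frac{\mu_\bX(dx)}{(w-x)(w'-x)} .
\]
Here $k\neq1$, and $|k|\le1$ by the Cauchy--Schwarz inequality. Thus $\Re(1-k)^{-1}\ge1/2$, and so $\Re w'>\Re w$. (This monotonicity of $\Re\omega$ goes back to \cite{Biane97}.)

The difference $p_{t'}(x)-p_t(x)$ has the same sign as
\[
|w-x|^2-|w'-x|^2=2(\Re w'-\Re w)\,x+|w|^2-|w'|^2,
\]
which is strictly increasing in $x$. Lemma \ref{crossing} now gives $\int fp_t\,d\mu_\bX\le\int fp_{t'}\,d\mu_\bX$.
\end{proof}

The next lemma describes what a signal with one distant atom reveals about the noise.

\begin{lemma}\label{farlemma}
Let $\bP$ be a projection of trace $1/2$, free from $\bY$. For real $L$ put $\bZ_L=L\bP+\bY$ and
\[
\lambda_L(B)=\varphi\left((1-\bP)\mathbf 1_B(\bZ_L)\right),\qquad
\sigma_L(B)=L^2\varphi\left(\bP\,\mathbf 1_B(\bZ_L)\right).
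\]
Let $\kappa$ be the law of $(\bY+\bY')/2$, where $\bY'$ is a free copy of $\bY$, and let $\sigma$ be the Nevanlinna measure of $F_\kappa=1/G_\kappa$. Then $\lambda_L\to\kappa/2$ and $\sigma_L\to\sigma/2$ vaguely, both as $L\to+\infty$ and as $L\to-\infty$.
\end{lemma}
\begin{proof}
Let $\omega_1^L,\omega_2^L$ be the subordination functions for $L\bP+\bY$, and fix $z\in\Cp$. We have
\[
H_{L\bP}(w)=\frac{Lw}{L-2w}\longrightarrow w\qquad(|L|\to\infty)
\]
locally uniformly. Hence the maps $w\mapsto z+H_{L\bP}(z+H_\bY(w))$ converge locally uniformly on $\Cp$ to $\Psi(w)=2z+H_\bY(w)$.

The two subordination functions of $\bY+\bY'$ coincide. Call them $\omega$. By \eqref{omegas}, $\omega(2z)$ is a fixed point of $\Psi$, and $\Psi$ is not the identity. Hurwitz's theorem and Remark \ref{fixed} give $\omega_2^L(z)\to\omega(2z)$. Consequently
\[
\omega_1^L(z)\longrightarrow z+H_\bY(\omega(2z))=\omega(2z)-z=\tfrac12F_{\bY+\bY'}(2z)=F_\kappa(z).
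\]
Now \eqref{rhof} yields
\[
\int\frac{\lambda_L(dt)}{t-z}=-\frac1{2\omega_1^L(z)}\longrightarrow-\frac{G_\kappa(z)}2
\]
and
\[
\int\frac{\sigma_L(dt)}{t-z}-\frac L2=\frac{L^2}{2(L-\omega_1^L(z))}-\frac L2
=\frac{L\,\omega_1^L(z)}{2(L-\omega_1^L(z))}\longrightarrow\frac{F_\kappa(z)}2 .
\]
The Nevanlinna measures of the left-hand sides are $\lambda_L$ and $\sigma_L$, so the lemma follows.
\end{proof}

\subsection{Multiplicative noise}
In this subsection $\bX$ is bounded, positive and invertible, and $\mu=\mu_\bX$. The noise $\bY$ is free from $\bX$ and has the Marchenko--Pastur law with mean $1$ and ratio $c>0$. We put $\bZ=\bX^{1/2}\bY\bX^{1/2}$ and $m=m_\bZ$. Let $D$ be the set of $t>0$ at which $m(t)=m(t+i0)$ exists and has negative imaginary part. For $t\in D$, formula \eqref{mp} shows that $u(t)=t/(1+cm(t))$ lies in $\Cp$, and we define
\begin{equation}\label{delta}
\delta(t)=\frac{|u(t)|^2}t=\frac t{|1-c+c\,tG_\bZ(t+i0)|^2}.
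\end{equation}

\begin{lemma}\label{mpkernel}
The set $D\cup\{0\}$ has full $\mu_\bZ$-measure, and $h_f(t)=\int fp_t\,d\mu$ for $\mu_\bZ$-a.e.\ $t$, where the probability densities $p_t$ are as follows.
\begin{enumerate}
\item For $t\in D$,
\[
p_t(x)=\frac{c\,\delta(t)\,x}{|u(t)-x|^2},\qquad\text{and}\qquad\int xp_t(x)\,\mu(dx)=\delta(t).
\]
\item If $\mu_\bZ(\{0\})>0$, then $c>1$ and
\[
p_0(x)=\frac{cr}{(c-1)(r+x)},\qquad\text{where $r>0$ satisfies}\quad c\int\frac x{r+x}\,\mu(dx)=1 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $m(z)=\int x(u(z)-x)^{-1}\mu(dx)$, the imaginary part of \eqref{mp} reads
\begin{equation}\label{immp}
\Im z=\Im u(z)\left(1-c\int\frac{x^2}{|u(z)-x|^2}\,\mu(dx)\right).
\end{equation}
Hence $|m|\le c^{-1/2}$ on $\Cp$. As $m$ is the Cauchy transform of $t\,\mu_\bZ(dt)$, this measure is absolutely continuous, and $D\cup\{0\}$ has full $\mu_\bZ$-measure.

For $t\in D$, the imaginary part of $t/u(t)=1+cm(t)$ gives
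\begin{equation}\label{norm}
c\int\frac x{|u(t)-x|^2}\,\mu(dx)=\frac1{\delta(t)} .
\end{equation}
Stieltjes inversion in \eqref{mrhof} then gives the formula for $p_t$, as in Lemma \ref{kernel}. The value of the mean follows from \eqref{immp} at $z=t$.

Suppose that $\mu_\bZ(\{0\})>0$. Adding $\int f\,d\mu$ to both sides of \eqref{mrhof} gives, for $z<0$,
\begin{equation}\label{atom}
\int\frac z{z-t}\,\rho_f(dt)=\int f(x)\frac{|u(z)|}{|u(z)|+x}\,\mu(dx).
\end{equation}
The left-hand side tends to $\rho_f(\{0\})$ as $z\uparrow0$. The map $b\mapsto\int b(b+x)^{-1}\mu(dx)$ is a homeomorphism of $[0,\infty)$ onto $[0,1)$, and $\mu_\bZ(\{0\})<1$ because $\varphi(\bZ)>0$. So the case $f=1$ shows that $u(z)\to-r$ for some $r>0$.

By \eqref{mp} we have $1+cm(z)\to0$, which is the stated equation for $r$. It implies $c>1$ and $\mu_\bZ(\{0\})=1-1/c$. The formula for $p_0$ now follows from \eqref{atom}.
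\end{proof}

\begin{lemma}\label{deltalemma}
The function $\delta$ is nondecreasing on $D$. If $\mu_\bZ(\{0\})>0$, then $(c-1)\delta(t)\ge r$ for all $t\in D$.
\end{lemma}
\begin{proof}
Take $t<t'$ in $D$ and put $u=u(t)$, $u'=u(t')$. By \eqref{mp},
\[
\frac{t'}{u'}-\frac tu=(u-u')\,c\int\frac{x}{(u-x)(u'-x)}\,\mu(dx).
\]
The Cauchy--Schwarz inequality and \eqref{norm} give $|t'u-tu'|^2\le tt'|u-u'|^2$. When we expand both sides the mixed terms cancel, and we are left with
\[
(t'-t)\left(t'|u|^2-t|u'|^2\right)\le0 .
\]
This means that $\delta(t)\le\delta(t')$.

For the second statement, write $\delta=\delta(t)$ and let $\mathrm E$ denote integration with respect to $p_t\mu$. For $b\ge0$ we have
\[
\frac{|u-x|^2}{b+x}=x-b-2\Re u+\frac{|u+b|^2}{b+x}.
\]
Applying $\mathrm E$ and using $\mathrm Ex=\delta$, we get
\[
c\,\delta\int\frac x{b+x}\,\mu(dx)=\delta-b-2\Re u+|u+b|^2\,\mathrm E\frac1{b+x}.
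\]
Put $A=\mathrm E(r+x)^{-1}$. The choices $b=r$ and $b=0$ give
\begin{equation}\label{two}
|u+r|^2A=r+2\Re u,\qquad (c-1)\delta=|u|^2\,\mathrm E\frac1x-2\Re u .
\end{equation}
The first equality implies $1-rA=|u|^2/|u+r|^2$.

With $y=(r+x)^{-1}$ we have $1/x=y/(1-ry)$, which is a convex function of $y\in(0,1/r)$. By Jensen's inequality,
\[
|u|^2\,\mathrm E\frac1x\ge\frac{|u|^2A}{1-rA}=|u+r|^2A=r+2\Re u .
\]
The second equality in \eqref{two} completes the proof.
\end{proof}

\section{Characterization theorems}\label{main}
We treat in turn arbitrary signals, semicircular signals and multiplicative noise.

\subsection{The case of arbitrary signals}

\begin{theorem}\label{th1}
Let $\bY$ be a self-adjoint, possibly unbounded, random variable. The following conditions are equivalent. In each of them the signal is free from $\bY$.
\begin{enumerate}
\item[(a)] $\bY$ is semicircular.
\item[(b)] Every signal $\bX$ increases with $\bX+\bY$.
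\item[(c)] There is a sequence $a_n\to\infty$ such that, for $\bX_n$ with law $\frac12(\delta_{-a_n}+\delta_{a_n})$, the regression $\varphi(\bX_n\mid\bX_n+\bY)$ is nondecreasing in $\bX_n+\bY$.
\item[(d)] A signal $\bX$ with the standard Cauchy law increases with $\bX+\bY$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{sclemma} shows that (a) implies (b), and (b) clearly implies (c) and (d). The remaining implications are the next two lemmas.

\begin{lemma}
Condition \textup{(c)} implies \textup{(a)}.
\end{lemma}
\begin{proof}
We use the notation of Lemma \ref{farlemma}. For both $L=2a_n$ and $L=-2a_n$, the variable $L\bP$ has the law of a translate of $\bX_n$. Regression functions depend only on the laws, and a translation of the signal does not affect their monotonicity. Write $\varphi(\bP\mid\bZ_L)=h(\bZ_L)$. Then $h$ is nondecreasing for $L=2a_n$ and nonincreasing for $L=-2a_n$.

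With $\mu=\mu_{\bZ_L}$ we have $\sigma_L=L^2h\mu$ and $\lambda_L=(1-h)\mu$. Therefore
\[
\sigma_L(\beta)\lambda_L(\alpha)-\sigma_L(\alpha)\lambda_L(\beta)
=L^2\left[(h\mu)(\beta)\,\mu(\alpha)-(h\mu)(\alpha)\,\mu(\beta)\right].
\]
Let $\alpha\prec\beta$. By Lemma \ref{criterion}, this expression is nonnegative for $L=2a_n$ and nonpositive for $L=-2a_n$. By Lemma \ref{farlemma} it has the same limit along both sequences. Hence
\begin{equation}\label{equal}
\sigma(\beta)\kappa(\alpha)=\sigma(\alpha)\kappa(\beta)\qquad\text{whenever }\alpha\prec\beta .
\end{equation}

We claim that $\kappa$ is semicircular. This is trivial if $\kappa$ is a point mass. Otherwise choose a point $t_0$ which is not an atom of $\kappa+\sigma$ and such that $\kappa$ charges both $(-\infty,t_0)$ and $(t_0,\infty)$. Fix $\beta$ supported in $(t_0,\infty)$ with $\kappa(\beta)>0$, and put $s=\sigma(\beta)/\kappa(\beta)$. Then \eqref{equal} gives $\sigma=s\kappa$ on $(-\infty,t_0)$. Next fix $\alpha$ supported in $(-\infty,t_0)$ with $\kappa(\alpha)>0$. Then \eqref{equal} gives $\sigma=s\kappa$ on $(t_0,\infty)$ as well.

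Thus the Nevanlinna representation of $F_\kappa$ has the form $F_\kappa(z)=z-a-sG_\kappa(z)$ with real $a$, and the claim follows from \eqref{sc}. So $\bY+\bY'$ is semicircular. Since $\Phi_\bY=\frac12\Phi_{\bY+\bY'}$, so is $\bY$.
\end{proof}

\begin{lemma}
Condition \textup{(d)} implies \textup{(a)}.
\end{lemma}
\begin{proof}
We may assume that $\bY$ is not constant. For the standard Cauchy law $H_\bX=i$, so \eqref{omegas} gives, for $\bZ=\bX+\bY$,
\[
G_\bZ(z)=G_\bY(z+i),\qquad \omega_1(z)=z+H_\bY(z+i).
\]
Both functions are analytic for $\Im z>-1$. On the real line $\Im G_\bZ<0$ and $\Im\omega_1>0$. Hence Lemma \ref{kernel} applies, $\mu_\bZ$ has a positive density, and the functions $t\mapsto\int fp_t\,d\mu_\bX$ are continuous. By (d) they are nondecreasing on all of $\R$ for nondecreasing $f$.

For each $t$ we have $x^2p_t(x)\to\theta(t)$ as $|x|\to\infty$. Take $f=\mathbf 1_{(b,\infty)}$, divide by $\int_b^\infty x^{-2}\mu_\bX(dx)$ and let $b\to\infty$. This shows that $\theta$ is nondecreasing. The same argument with $f=-\mathbf 1_{(-\infty,-b)}$ shows that $\theta$ is nonincreasing. So $\theta$ is a constant $s$.

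The Nevanlinna measure of $\omega_1$ is then $\pi^{-1}\Im\omega_1(t)\,dt=s\mu_\bZ$, which gives $\omega_1(z)=z-a-sG_\bZ(z)$ with real $a$. In other words $H_\bY(w)=-a-sG_\bY(w)$ for $\Im w>1$, and hence on $\Cp$. This is \eqref{sc}.
\end{proof}
This completes the proof of the theorem.
\end{proof}

\subsection{The case of semicircular signals}
Let $\bS_s$ be a centered semicircular variable of variance $s>0$, free from $\bY$.

\begin{theorem}\label{th2}
The law of $\bY$ is free log-concave if and only if $\varphi(\bS_s\mid\bS_s+\bY)$ is nondecreasing in $\bS_s+\bY$ for every $s>0$. In that case the law of $\bS_s+\bY$ has a bounded nondecreasing score.
\end{theorem}
\begin{proof}
Put $\bZ=\bS_s+\bY$ and $\varphi(\bS_s\mid\bZ)=h(\bZ)$, so that $|h|\le2\sqrt s$. By \eqref{sc} we have $\omega_1=F_\bZ+sG_\bZ$. Formula \eqref{rhof} then gives
\begin{equation}\label{scscore}
G_{h\mu_\bZ}(z)=\omega_1(z)G_\bZ(z)-1=sG_\bZ(z)^2 .
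\end{equation}
Thus $h/s$ is a bounded score of $\mu_\bZ$. If $h$ is nondecreasing for every $s$, then $\mu_\bY$ is free log-concave, because $\mu_\bZ\to\mu_\bY$ as $s\downarrow0$.

For the converse, suppose first that $\mu_\bY$ has a bounded nondecreasing score $\xi$. By Proposition \ref{sub} and \eqref{score},
\[
\varphi\left(\xi(\bY)(z-\bZ)^{-1}\right)=G_\bY(\omega_2(z))^2=G_\bZ(z)^2 .
\]
Comparing with \eqref{scscore}, we get $h(\bZ)=s\,\varphi(\xi(\bY)\mid\bZ)$. This is the projection property of conjugate variables from \cite{Voi98}. Now apply Theorem \ref{th1} with $\bY$ as the signal and $\bS_s$ as the noise. It shows that $h$ is nondecreasing. (Efron's theorem is used in the same way in the classical case, see \cite{SW}.)

In general $\mu_\bY$ is a weak limit of laws $\mu_{\bY_n}$ with bounded nondecreasing scores. Let $\bZ_n$ and $h_n$ correspond to $\bY_n$. Then $\mu_{\bZ_n}\to\mu_\bZ$ weakly. The signed measures $h_n\mu_{\bZ_n}$ have total variation at most $2\sqrt s$, and by \eqref{scscore} their Cauchy transforms converge to that of $h\mu_\bZ$. Hence they converge vaguely to $h\mu_\bZ$. Inequality \eqref{crit} passes to the limit, and Lemma \ref{criterion} shows that $h$ is nondecreasing.
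\end{proof}

In the original form of Efron's theorem both summands are log-concave. Its literal free analogue is false.

\begin{proposition}\label{counter}
Let $\bX$ be free Poisson with rate $2$ and jump size $\varepsilon$, and let $\bY$ be free from $\bX$ with the arcsine law on $[-2,2]$. Both laws are free log-concave. For small $\varepsilon>0$ the regression $\varphi(\bX\mid\bX+\bY)$ is not nondecreasing in $\bX+\bY$.
\end{proposition}
\begin{proof}
Put $\bZ=\bX+\bY$ and $\varphi(\bX\mid\bZ)=h(\bZ)$, and fix $t_0\in\{0,1\}$. The function $F_\bY(w)=\sqrt{w^2-4}$ continues analytically from $\Cp$ to a disc around $t_0$, and $F_\bY(t_0)=i\sqrt{4-t_0^2}$. So for $z,w$ in a small disc around $t_0$, the point $z+H_\bY(w)$ stays in a compact subset of $\Cp$.

On this compact set $H_\bX=-2\varepsilon+O(\varepsilon^2)$, since $\varphi(\bX)=2\varepsilon$ and $\|\bX\|=O(\varepsilon)$. For small $\varepsilon$ and $z$ near $t_0$, Rouch\'e's theorem shows that the map $w\mapsto z+H_\bX(z+H_\bY(w))$ has a unique fixed point in the disc. It is analytic in $z$ and equals $z-2\varepsilon+O(\varepsilon^2)$. Its imaginary part is at least $\Im z$, so by Remark \ref{fixed} it equals $\omega_2(z)$ for $z\in\Cp$.

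Hence $G_\bZ=G_\bY\circ\omega_2$ continues analytically across $t_0$, and
\[
G_\bZ(t_0)=\frac{-i}{\sqrt{4-(t_0-2\varepsilon)^2}}+O(\varepsilon^2).
\]
In particular $\mu_\bZ$ has a positive density near $t_0$. By \eqref{rhof} and \eqref{poisson},
\[
G_{h\mu_\bZ}=\omega_1G_\bZ-1=\frac{2\varepsilon G_\bZ}{1-\varepsilon G_\bZ}.
\]
Stieltjes inversion shows that near $t_0$ the function $h$ has the continuous version $2\varepsilon/|1-\varepsilon G_\bZ(t)|^2$. Finally,
\[
|1-\varepsilon G_\bZ(t_0)|^2=1+\frac{\varepsilon^2}{4-t_0^2}+O(\varepsilon^3),
\]
so $h(0)>h(1)$ for small $\varepsilon$.
\end{proof}

\subsection{The case of multiplicative noise}

\begin{theorem}\label{th3}
Let $\bX$ be bounded, positive and invertible. Let $\bY$ be free from $\bX$ and have the Marchenko--Pastur law with mean $1$ and any ratio $c>0$. Then $\bX$ increases with $\bZ=\bX^{1/2}\bY\bX^{1/2}$.
\end{theorem}
\begin{proof}
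We compare the densities of Lemma \ref{mpkernel}. Let $t<t'$ lie in $D$. For $x>0$ the difference $p_{t'}(x)-p_t(x)$ has the same sign as
\[
q(x)=\delta(t')\,|u(t)-x|^2-\delta(t)\,|u(t')-x|^2 .
\]
This polynomial is convex by Lemma \ref{deltalemma}, and $q(0)=\delta(t)\delta(t')(t-t')<0$ by \eqref{delta}. So $q$ changes sign at most once on $(0,\infty)$, from negative to positive. It does change sign, since both densities have integral $1$. Lemma \ref{crossing} gives $\int fp_t\,d\mu\le\int fp_{t'}\,d\mu$ for bounded nondecreasing $f$.

If $\mu_\bZ$ has an atom at $0$ and $t\in D$, then $p_t(x)-p_0(x)$ has the same sign as
\[
(c-1)\delta(t)\,x(r+x)-r\,|u(t)-x|^2 .
\]
This polynomial is again negative at $0$ and, by Lemma \ref{deltalemma}, convex. The same argument gives $\int fp_0\,d\mu\le\int fp_t\,d\mu$.
\end{proof}

\begin{remark}
The function \eqref{delta}, extended by $\delta(0)=r/(c-1)$ when $c>1$, is the optimal shrinkage function of Ledoit and P\'ech\'e \cite{LP}. Thus it preserves the order of the sample eigenvalues, for every population spectrum with compact support in $(0,\infty)$ and every ratio $c$. By Theorem \ref{th3} the same is true for $\gamma^{-1}(\varphi(\gamma(\bX)\mid\bZ))$, where $\gamma$ is any continuous strictly increasing function on $(0,\infty)$. The choice $\gamma(x)=-1/x$ gives the optimal shrinkage under Stein's loss \cite{LW}.
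\end{remark}

The rigidity of Theorem \ref{th1} does not carry over to products.

\begin{corollary}\label{closure}
Let $\mathcal E$ be the class of laws of bounded, positive, invertible variables $\bY$ for which the conclusion of Theorem \ref{th3} holds. Then $\mathcal E$ contains the Marchenko--Pastur laws with $c<1$. It is closed under dilations, inversion and free multiplicative convolution.
\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{th3}, and dilations are trivial. For inversion, note that $\bZ^{-1}=\bX^{-1/2}\bY^{-1}\bX^{-1/2}$ and that $x\mapsto1/x$ reverses the order of both spectra.

Let $\bX,\bY_1,\bY_2$ be free with $\mu_{\bY_1},\mu_{\bY_2}\in\mathcal E$. Put $\bZ_1=\bX^{1/2}\bY_1\bX^{1/2}$ and $\bZ_2=\bZ_1^{1/2}\bY_2\bZ_1^{1/2}$, and let $u_1,u_2$ be the functions of Proposition \ref{msub} for these two steps. Then $m_{\bZ_2}=m_\bX\circ u_1\circ u_2$, and $m_\bX$ is injective on $(-\infty,0)$. So $u_1\circ u_2$ is the subordination function for the signal $\bX$ and a noise with law $\mu_{\bY_1}\boxtimes\mu_{\bY_2}$.

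By \eqref{mrhof}, the map $f\mapsto h_f$ for this noise is the composition of the corresponding maps for the two steps. Each of these maps sends bounded nondecreasing functions to bounded nondecreasing functions.
\end{proof}

\end{document}
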